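# Finding Bugs in Short Proofs of Arbitrary Formulas

Claude

*Autonomous unpublished manuscript*

## Abstract

The refuter problem for a resolution lower bound asks for an invalid step in a purported refutation that is too short to be correct. Li, Li and Ren showed that this problem is $\mathsf{rwPHP(PLS)}$-complete for the pigeonhole principle, Tseitin formulas and random CNFs. They made two conjectures about arbitrary formulas. We prove the first and disprove the second.

- Every lower bound given by the Ben-Sasson–Wigderson size-width tradeoff has its refuter in non-uniform $\mathsf{rwPHP(PLS)}$. The reduction is uniform relative to a strategy certifying the width bound. Consequently, *every* polynomial-size CNF on $n$ variables that requires size $2^{\Omega(n)}$ has an $\mathsf{rwPHP(PLS)}$-complete refuter at size $2^{\varepsilon n}$, for some $\varepsilon>0$.
- Not every true lower bound has its refuter in $\mathsf{rwPHP(PLS)}$. For a family of linear-size 6-CNFs, the refuter for the optimal bound is $\mathsf{PPADS}$-hard. It stays outside $\mathsf{rwPHP(PLS)}$ when the bound is weakened by a factor $1-n^{-\omega(1)}$.

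The first result replaces the greedy restriction of Ben-Sasson and Wigderson by a random one that does not depend on the proof. The second rests on an exact formula for the resolution size of a CNF lifted with the three-bit multiplexer.

## 1 Introduction

Since Haken's theorem [Hak85], exponential resolution lower bounds have been proved for many formulas, often through the size-width tradeoff of Ben-Sasson and Wigderson [BW01]. How much reasoning do these lower bounds require? Li, Li and Ren [LLR26] made the question computational by studying the following total search problem.

> **Problem 1.1 (Informal).** Let $F$ be a CNF with no resolution refutation of size $s$. Given query access to a purported refutation of size $s$, find a step that is not correctly derived.

Their main theorem on size says that Problem 1.1 is complete for $\mathsf{rwPHP(PLS)}$ when $F$ is the pigeonhole principle, a Tseitin formula or a random CNF. This class corresponds to the theory $\mathsf T^1_2+\mathrm{dwPHP}(\mathsf{PV})$. Their hardness proof works for every formula, but each membership proof uses a random restriction designed for the formula at hand. They conjectured two general statements [LLR26, §6.5].

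- **Conjecture A.** If an $n$-variable $k$-CNF requires width more than $W$, then its refuter at size $2^{\Omega((W-k)^2/n)}$ reduces to $\mathsf{rwPHP}(\mathcal P)$, where $\mathcal P$ is the refuter for the width bound. In particular, it lies in non-uniform $\mathsf{rwPHP(PLS)}$.
- **Conjecture B.** The refuter for every true resolution size lower bound is $\mathsf{rwPHP(PLS)}$-complete under non-uniform reductions.

**Theorem 1.2 (Main Result; Informal).** *Under non-uniform reductions:*

1. *Conjecture A is true.*
2. *Every polynomial-size CNF requiring size $2^{\Omega(n)}$ has an $\mathsf{rwPHP(PLS)}$-complete refuter at some size $2^{\Omega(n)}$. A lower bound of $2^{n^{1/2+\gamma}}$ gives a complete refuter at size $2^{\Omega(n^{2\gamma}/\log^2 n)}$.*
3. *Conjecture B is false, even for 6-CNFs with $O(n)$ clauses.*

Item 2 assumes nothing about the structure of the formula, the width of its clauses, or how its lower bound was proved. So Conjecture B holds in the exponential regime once the constant in the exponent may change. Item 3 shows that some loss is unavoidable.

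### 1.1 Our Settings

We use the decision tree model of [LLR26]. Write $\mathrm{size}(F)$ for the least number of derived clauses in a refutation of $F$, and $\mathrm{Ref}_s(F)$ for Problem 1.1. The *block-depth* of a reduction is the number of proof nodes or table entries that its decision trees read. Reductions are non-uniform unless stated otherwise.

### 1.2 Our Results

**Refuters for arbitrary formulas.** For an $n$-variable CNF $F$, we reduce $\mathrm{Ref}_s(F)$ to $\mathsf{rwPHP(PLS)}$ in block-depth 3 in each of these cases:

- $F$ is a $k$-CNF requiring width more than $W$, and $s\le\frac13\exp\big((W-k)^2/8n\big)$ (Theorem 4.8);
- $\mathrm{size}(F)\ge 2^{\lambda n}$ and $s\le \frac14\exp\big(\lambda^2n/(2^{11}\log^2(2/\lambda))\big)$ (Theorem 4.9).

The only advice is a strategy certifying a width bound. With the strategy as a second oracle, the reduction is uniform and the tradeoff is provable in relativized $\mathsf T^1_2+\mathrm{dwPHP}(\mathsf{PV})$ (Theorem 4.6).

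**Refuters for near-optimal bounds.** For the formula $G\circ\mathrm{MUX}$ defined in Section 5.1, we prove (Theorem 5.1)
$$\mathrm{size}(G\circ\mathrm{MUX})=3\min_{\Gamma}\sum_{C\in\Gamma}2^{|C|},$$
where $\Gamma$ ranges over refutations of $G$ and $C$ over derived clauses. From this we obtain formulas $F_n$ whose refuter at size $(1-\delta)\,\mathrm{size}(F_n)$ needs block-depth $\Omega(\delta^{-1/3})$ to reach $\mathsf{rwPHP(PLS)}$ (Theorem 5.5).

The proof embeds a pigeonhole principle with about $1/\delta$ pigeons. This is nearly optimal: for no formula can more than $\mathrm{poly}(n)/\delta$ pigeons be embedded efficiently (Theorem 5.6).

### 1.3 Discussions and Future Directions

Three questions remain open.

1. Our uniform reduction queries a strategy. We do not know whether black-box access to the width refuter suffices uniformly.
2. Theorem 4.9 gives nothing for lower bounds below roughly $2^{\sqrt n}$.
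3. Conjecture B might hold at size $\mathrm{size}(F)/2$. By Theorem 5.6, a counterexample there cannot come from $\mathsf{PPADS}$-hardness.

### 1.4 Further Related Works

**Provability of lower bounds.** Davis and Robere [DR26] prove bounded-depth Frege lower bounds for the pigeonhole principle in $\mathrm{Res}(\log)$. Arteche, de Rezende, Khaniki and Risse [AdRKR26] formalize the Atserias–Müller lower bound in bounded arithmetic. Both concern specific formulas. Khaniki, Pich and Sokolov [KPS26] leave open how to replace the deterministic restrictions of [BW01] by random ones in general. Section 4 gives such a replacement, which is efficient whenever the strategy is.

**Width and strategies.** Our strategies are a form of the dynamic satisfiability of Esteban, Galesi and Messner [EGM04], a relative of the Atserias–Dalmau characterization of width [AD08]. The size-width *inequality* that we obtain is not new. Versions for wide axioms appear in [GT05] and, with the same constant $1/8$, in [Kul04] (see [BK13]). Our contribution is a proof that fits in $\mathsf{rwPHP(PLS)}$.

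**Lifting.** Turning width into size by a gadget and a random restriction is standard. The closest result we know is the lifting theorem for indexing gadgets of de Rezende et al. [dRFJ+25], which bounds size from below in terms of width. We need an equality.

### Paper Organization

Section 2 gives an overview and Section 3 the definitions. Section 4 proves items 1 and 2 of Theorem 1.2, and Section 5 proves item 3.

## 2 Technical Overview

### 2.1 Refuter Problems in $\mathsf{rwPHP(PLS)}$

The proof in [BW01] repeatedly sets the literal that occurs in the most wide clauses. This requires counting clauses in an exponentially long proof, which is the obstacle identified in [LLR26].

We instead offer random literals to the strategy and keep those that it accepts. We measure a clause by the number of its literals that the strategy *would still accept*. If this number is large at the end, it was large throughout, so some accepted literal probably satisfied the clause. Literals that the strategy would reject cost nothing in the width argument. We then follow the template of [LLR26]: local search finds either an invalid step or a large surviving clause, and such a clause compresses the random choices.

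### 2.2 Refuter Problems outside $\mathsf{rwPHP(PLS)}$

Suppose an optimal refutation contains $K$ mutually independent pieces of equal size. A purported injection from $[K]$ to $[K-1]$ lets us store them in $K-1$ places. The result is shorter than optimal, and each of its bugs exposes a failure of the injection. Compressing a proof in this way is an idea from [dRGN+21, LLR26].

The difficulty is that we need the structure of an *exactly* optimal refutation. We show that, for the multiplexer gadget, the obvious clause-by-clause simulation is optimal. It replaces a clause of width $q$ by $2^q$ independent pieces.

## 3 Preliminaries

We write $[n]=\{0,\dots,n-1\}$ and take $\log$ to base 2. A clause is a set of literals. A set of literals is *consistent* if it contains no complementary pair, and $\overline A=\{\overline\ell:\ell\in A\}$. The axioms of every CNF are nonempty and consistent.

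### 3.1 Refuter Problems

A *purported refutation* of $F$ of size $s$ is a list of nodes $0,\dots,s-1$. Node $i$ holds a clause $C_i$, a rule (resolution or weakening), and pointers to its premises. It is *valid* if its premises are axioms or earlier nodes and $C_i$ follows from them by the rule. Validity of the last node also requires $C_{s-1}=\bot$. As in [LLR26], axioms do not count towards size.

For a valid weakening, the premise is a subset of $C_i$. For a valid resolution on $x$, one premise is a subset of $C_i\cup\{x\}$ and the other is a subset of $C_i\cup\{\overline x\}$.

The problem $\mathrm{Ref}_s(F)$ asks for an invalid node. It is total exactly when $s<\mathrm{size}(F)$.

### 3.2 Retraction Pigeonhole Principles

We use the descending form of the $\mathsf{PLS}$-complete problem $\mathrm{Iter}$. Given $S:[L]\to[L]$, a solution is any $a$ satisfying one of the following:

- $a=L-1$ and $S(a)=a$;
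- $S(a)>a$;
- $S(a)<a$ and $S(S(a))=S(a)$.

An instance of $\mathsf{rwPHP(PLS)}$ consists of $f:[M]\to[N]$ with $M\le N/2$ and, for each $y\in[N]$, an $\mathrm{Iter}$ instance $S_y$ on $[L]$ and a map $g_y:[L]\to[M]$. A solution is a pair $(y,a)$ such that $a$ solves $S_y$ and $f(g_y(a))\ne y$. Replacing $\mathrm{Iter}$ by another problem $\mathcal P$ defines $\mathsf{rwPHP}(\mathcal P)$.

An instance of $\mathrm{rPHP}_K$ consists of maps $\psi:[K]\to[K-1]$ and $\varphi:[K-1]\to[K]$. A solution is a *pigeon* $p\in[K]$ with $\varphi(\psi(p))\ne p$. This problem is $\mathsf{PPADS}$-complete (see [GHJ+22]).

A reduction has block-depth $d$ if every entry of the target instance, and the decoding of every solution, is computed by a decision tree reading at most $d$ nodes or entries. For $n$-variable formulas, it is *efficient* if $d\le\mathrm{poly}(n)$ and the instances have size at most $2^{\mathrm{poly}(n)}$.

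We use two hardness results.

**Fact 3.1 ([LLR26, §§3.5, 5.1]).** *Let $F$ be a $k$-CNF requiring width more than $W\ge k$. Let $\mathcal P$ be the problem of finding an invalid node in a purported width-$W$ refutation of $F$. Then $\mathrm{Iter}$ reduces to $\mathcal P$, and $\mathsf{rwPHP(PLS)}$ reduces to $\mathsf{rwPHP}(\mathcal P)$, in constant block-depth.*

**Fact 3.2 ([LLR26, §5.2]).** *There is a constant $c_0$ such that, whenever $c_0(nLM+|F|)\le s<\mathrm{size}(F)$, the problem $\mathsf{rwPHP(PLS)}$ with parameters $L$, $M$ and $N=2M$ reduces to $\mathrm{Ref}_s(F)$ in block-depth $O(n)$.*

## 4 Refuters for Arbitrary Formulas

Throughout this section, $F$ is an unsatisfiable CNF on $n$ variables.

### 4.1 Strategies

**Definition 4.1.** A *$w$-strategy* for $F$ is a family $\mathcal H$ of sets of literals with the following properties.

- **(H1)** $\emptyset\in\mathcal H$, and every member of $\mathcal H$ is consistent.
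- **(H2)** Removing a literal from a member gives a member.
- **(H3)** Let $\tau\in\mathcal H$ with $|\tau|\le w$, and let $D$ be an axiom or a clause $\{x,\overline x\}$. Then $\tau\cup\{\ell\}\in\mathcal H$ for some $\ell\in D$.

Necessarily $w<n$, since otherwise (H3) would produce a satisfying assignment. The next lemma is a standard saturation argument, included to fix the parameters.

**Lemma 4.2.** *Let $w\ge1$. If $F$ has no $w$-strategy, then it has a refutation with at most $n\sum_{j\le w}\binom nj2^j$ nodes. If $F$ is a $k$-CNF, this refutation has width at most $w+k$.*

*Proof.* Maintain a list of clauses, initially empty, each an axiom or already derived. Call a set $\tau$ *refuted* if it is inconsistent or $\overline\tau$ contains a listed clause.

Suppose some unrefuted $\tau$ with $|\tau|\le w$ and some $D$ as in (H3) have $\tau\cup\{\ell\}$ refuted for all $\ell\in D$. For each $\ell\in D\setminus\overline\tau$, the set $\tau\cup\{\ell\}$ is consistent. Hence some listed clause $E_\ell$ satisfies
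$$\overline\ell\in E_\ell\subseteq\overline\tau\cup\{\overline\ell\}.$$

If $D$ is an axiom, resolve it with these clauses in turn. If $D=\{x,\overline x\}$, then $\tau$ contains neither literal, and we resolve $E_x$ with $E_{\overline x}$. In at most $n$ steps we obtain a subclause of $\overline\tau$, which we add to the list. For a $k$-CNF, all clauses involved have width at most $w+k$.

Each $\tau$ is treated at most once, so the process stops. If $\emptyset$ is then unrefuted, the unrefuted sets form a $w$-strategy. Otherwise we have derived $\bot$ within the stated bounds. ∎

### 4.2 Refuters from Strategies

**Theorem 4.3.** *If $F$ has a $w$-strategy $\mathcal H$ and $1\le s\le\frac13\exp(w^2/8n)$, then $\mathrm{Ref}_s(F)$ reduces to $\mathsf{rwPHP(PLS)}$ in block-depth 3.*

*Proof.* Put $b=\lfloor w/2\rfloor$ and $r=\lceil w/2\rceil$. A *seed* is a sequence $y=(\ell_1,\dots,\ell_b)$ of literals. It defines $\sigma_0=\emptyset$ and
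$$\sigma_t=\begin{cases}\sigma_{t-1}\cup\{\ell_t\}&\text{if this set is in }\mathcal H,\\ \sigma_{t-1}&\text{otherwise.}\end{cases}$$
Every $\sigma_t$ lies in $\mathcal H$. For a clause $C$, define
$$A_t(C)=\{\ell\in C:\sigma_t\cup\{\ell\}\in\mathcal H\},\qquad \tau(C)=\sigma_b\cup\overline{A_b(C)}.$$
Relative to $y$, call $C$ *active* if $\tau(C)\in\mathcal H$, and *fat* if $|A_b(C)|\ge r$. The empty clause is active.

**Claim 4.4.** *If a valid node holds an active clause that is not fat, then one of its premises is an earlier node holding an active clause.*

Let $C$ be the clause, so $|\tau(C)|\le b+r-1=w-1$. If the rule is weakening, the premise $C'$ satisfies $\tau(C')\subseteq\tau(C)$. If the rule is resolution on $x$, then (H3) gives $\ell\in\{x,\overline x\}$ with $\tau(C)\cup\{\ell\}\in\mathcal H$. The premise $C'\subseteq C\cup\{\overline\ell\}$ then satisfies $\tau(C')\subseteq\tau(C)\cup\{\ell\}$.

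In both cases $C'$ is active by (H2), and $|\tau(C')|\le w$. Suppose $C'$ were an axiom. Then (H3) gives $\ell'\in C'$ with $\tau(C')\cup\{\ell'\}\in\mathcal H$. By (H2), $\ell'\in A_b(C')$, so $\overline{\ell'}\in\tau(C')$. This contradicts (H1) and proves the claim.

**Claim 4.5.** *If $C$ is active and fat, then $|A_{t-1}(C)|\ge r$ and $\ell_t\notin A_{t-1}(C)$ for every $1\le t\le b$.*

By (H2), $A_b(C)\subseteq A_{t-1}(C)$, which gives the first part. Suppose $\ell_t\in A_{t-1}(C)$. Then $\ell_t\in\sigma_t\subseteq\sigma_b$, and hence $\ell_t\in A_b(C)$. So $\tau(C)$ contains both $\ell_t$ and $\overline{\ell_t}$, contradicting (H1). This proves the claim.

We now build the instance. Fix an order on the $2n$ literals. Identify $[N]$ with the set of seeds and $[M]$ with $[s]\times[2n-r]^b$. Since $br\ge(w^2-1)/4$,
$$\frac MN=s\Big(1-\frac r{2n}\Big)^b\le s\exp\Big(-\frac{w^2-1}{8n}\Big)\le\frac{e^{1/8}}3<\frac12 .$$

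- **($f$)** On input $(i,j_1,\dots,j_b)$, construct a seed one literal at a time. The literals already chosen determine $\sigma_{t-1}$, and hence $A_{t-1}(C_i)$. Let $R_t$ consist of the first $r$ literals of $A_{t-1}(C_i)$, and let $\ell_t$ be the $j_t$-th literal outside $R_t$. If $A_{t-1}(C_i)$ ever has fewer than $r$ literals, output a default seed.
- **($S_y$)** If node $i$ is valid, active and not fat, and has an active premise that is a node, let $S_y(i)$ be the first such premise. Otherwise let $S_y(i)=i$.
- **($g_y$)** Given $a$, put $i=S_y(a)$ and compute the sets $R_t$ from $y$ and $C_i$. If all of them exist and $\ell_t\notin R_t$ for all $t$, output $(i,j_1,\dots,j_b)$, where $j_t$ is the position of $\ell_t$ outside $R_t$. Otherwise output a default value.

By Claim 4.5, if $C_{S_y(a)}$ is active and fat, then $f(g_y(a))=y$.

Let $(y,a)$ be a solution, and decode it as $i=S_y(a)$. Since $S_y$ never increases its argument, $S_y(i)=i$, and node $i$ is either active or last. Suppose node $i$ is valid. Then it is active in both cases, so it is fat by Claim 4.4. This gives $f(g_y(a))=y$, a contradiction. Hence node $i$ is invalid.

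Each decision tree reads at most one node and its two premises. ∎

The strategy is the only source of non-uniformity.

**Theorem 4.6.** *Let $F$, $w\le n$ and $s$ be inputs with $2s(2n-r)^b\le(2n)^b$, where $b$ and $r$ are as above. Let $\Pi$ be a purported refutation of size $s$ and $\mathcal H$ an arbitrary family, both given as oracles.*

*The problem of finding an invalid node of $\Pi$ or a violated instance of (H1)–(H3) reduces uniformly to $\mathsf{rwPHP(PLS)}$. Its totality is provable in $\mathsf T^1_2(\Pi,\mathcal H)+\mathrm{dwPHP}(\mathsf{PV}(\Pi,\mathcal H))$.*

*Proof.* The functions $f$, $S_y$ and $g_y$ are defined for every $\mathcal H$ and are computable in polynomial time with the two oracles. For a given solution, the correctness proof uses polynomially many instances of (H1)–(H3), each passage to a subset being a chain of at most $2n$ uses of (H2). These instances can be listed in polynomial time. The decoder checks them and returns a violated one if there is any. Otherwise node $S_y(a)$ is invalid.

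In the theory, assume there is no solution. By $\mathrm{dwPHP}$, choose a seed outside the range of $f$; the factor-two form of this principle is available over $\mathsf S^1_2$ [Jeř04]. The last node is active, so by $\Sigma^b_1$-minimization there is a first active node. It is fat by Claim 4.4. By Claim 4.5, the seed is in the range of $f$, a contradiction. Both claims need only induction of polynomial length on polynomial-time predicates. ∎

**Example 4.7.** Consider a Tseitin formula on a connected graph $(V,E)$ of constant maximum degree $\Delta$. Suppose every vertex set of size between $|V|/3$ and $2|V|/3$ has at least $h>\Delta+1$ outgoing edges. Use the usual strategy: a consistent $\tau$ is in $\mathcal H$ if, after deleting its edges and updating the charges, one component has more than $2|V|/3$ vertices and all others have even charge.

Properties (H1) and (H2) are immediate. Deleting fewer than $h$ edges always leaves such a large component, so each new edge can be given a value that keeps the other components even. Assigning all edges at a vertex satisfies its axioms, which gives (H3) for $w=h-\Delta-1$. Membership in $\mathcal H$ is decidable in polynomial time, so the reduction is uniform for $s\le\frac13\exp(w^2/8|E|)$.

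### 4.3 Universal Refuters for Short Resolution Proofs

**Theorem 4.8.** *Let $F$ be a $k$-CNF requiring width more than $W>k$, and let $\mathcal P$ be the refuter for this width bound. If $1\le s\le\frac13\exp((W-k)^2/8n)$, then $\mathrm{Ref}_s(F)$ reduces to $\mathsf{rwPHP(PLS)}$ in block-depth 3, and to $\mathsf{rwPHP}(\mathcal P)$ in constant block-depth.*

*Proof.* By Lemma 4.2, $F$ has a $(W-k)$-strategy. Apply Theorem 4.3 and Fact 3.1. ∎

This proves Conjecture A. The next theorem assumes only a size bound.

**Theorem 4.9.** *Let $F$ be any CNF with $\mathrm{size}(F)\ge2^{\lambda n}\ge n^2$, where $0<\lambda\le1$. If*
$$1\le s\le\frac14\exp\Big(\frac{\lambda^2n}{2^{11}\log^2(2/\lambda)}\Big),$$
*then $\mathrm{Ref}_s(F)$ reduces to $\mathsf{rwPHP(PLS)}$ in block-depth 3.*

*Proof.* Put $t=\log(2/\lambda)\ge1$, $\mu=\lambda/(16t)$ and $w=\lfloor\mu n\rfloor$. The hypothesis on $s$ reads $1\le s\le\frac14\exp(\mu^2n/8)$, which forces $w\ge1$. We have
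$$\log(2e/\mu)=\log(16e)+\log t+t<8t.$$
Since $(2en/u)^u$ increases with $u$ for $0<u\le n$,
$$n\sum_{j\le w}\binom nj2^j\le n\Big(\frac{2en}{w}\Big)^w\le n\Big(\frac{2e}\mu\Big)^{\mu n}<n\,2^{\lambda n/2}\le \mathrm{size}(F).$$
By Lemma 4.2, $F$ has a $w$-strategy. Finally, $w^2/8n\ge\mu^2n/8-\mu/4$ and $\mu\le1/16$. Hence $s\le\frac13\exp(w^2/8n)$, and Theorem 4.3 applies. ∎

Combining this with Fact 3.2 gives item 2 of Theorem 1.2.

**Corollary 4.10.** *Let $F_n$ be CNFs with $n$ variables and $\mathrm{poly}(n)$ clauses.*

1. *If $\mathrm{size}(F_n)\ge2^{\Omega(n)}$, then $\mathrm{Ref}_s(F_n)$ is $\mathsf{rwPHP(PLS)}$-complete for $s=\lfloor2^{\varepsilon n}\rfloor$ and every small enough constant $\varepsilon>0$.*
2. *If $\mathrm{size}(F_n)\ge2^{n^{1/2+\gamma}}$ for a constant $0<\gamma\le1/2$, the same holds for $s=\lfloor2^{\varepsilon n^{2\gamma}/\log^2n}\rfloor$.*

Part 1 covers Tseitin formulas on constant-degree expanders. By [CS88], it also covers, with high probability, random $k$-CNFs of constant density at least $0.7\cdot2^k$ for every $k\ge3$. The proof in [LLR26] requires $k$ to be large.

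The pigeonhole principle with $n$ holes is covered as well. It restricts to an exponentially hard graph pigeonhole principle with $O(n)$ variables [BW01], and a purported refutation can be restricted node by node.

## 5 Hardness of Refuting Near-Optimal Proofs

### 5.1 An Exact Lifting Theorem

Let $G$ be an unsatisfiable CNF on $x_1,\dots,x_n$. Replace each $x_v$ by a block of three variables $(u_v,z_v^0,z_v^1)$, whose intended value is $z_v^{u_v}$. For a literal $\ell$ on $x_v$, let $\ell[z]$ be the literal of the same sign on $z$, and put
$$\ell^0=u_v\vee\ell[z_v^0],\qquad \ell^1=\overline{u}_v\vee\ell[z_v^1].$$
For a consistent clause $C$ and a choice $c$ of one bit for each of its variables, let $C^c$ be the disjunction of the corresponding clauses $\ell^{c_v}$. The formula $G\circ\mathrm{MUX}$ consists of all $C^c$ with $C\in G$.

Call a refutation *plain* if it uses only resolution, all its clauses are consistent, and no resolvent contains its pivot variable. Let $\mathrm{cost}(G)$ be the minimum of $\sum_i2^{|C_i|}$ over plain refutations of $G$.

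**Theorem 5.1.** $\mathrm{size}(G\circ\mathrm{MUX})=3\,\mathrm{cost}(G)$.

*Proof of the upper bound.* Take a plain refutation of minimum cost. Consider a step deriving $C=A\vee B$ from $A\vee x_v$ and $B\vee\overline x_v$. For each of the $2^{|C|}$ choices $c$, use three nodes:

1. Resolve $A^c\vee u_v\vee z_v^0$ with $B^c\vee u_v\vee\overline{z_v^0}$.
2. Resolve $A^c\vee\overline u_v\vee z_v^1$ with $B^c\vee\overline u_v\vee\overline{z_v^1}$.
3. Resolve the two results on $u_v$, obtaining $C^c$.

We call these nodes a *triple*. The triples for $C$ depend only on axioms and on triples for earlier clauses. The total size is $3\,\mathrm{cost}(G)$.

*Proof of the lower bound.* Let $\Pi$ be any valid refutation of $G\circ\mathrm{MUX}$, with $L$ nodes. The multiplexer is nonconstant on exactly six edges of the cube with coordinates $(u,z^0,z^1)$:
$$(*,0,1),\quad(*,1,0),\quad(0,*,0),\quad(0,*,1),\quad(1,0,*),\quad(1,1,*).$$
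Independently for each block $v$, choose one of these edges uniformly. Set the two fixed variables accordingly. Replace the free variable by $x_v$ or $\overline x_v$ so that the block has value $x_v$. Call this substitution $\theta$. Each variable is free with probability $1/3$.

A clause is *killed* if it is inconsistent or $\theta$ sets one of its literals to 1. For any other clause $C$, let $C|_\theta$ be its image with zeros removed.

The image of $\ell^0$ or $\ell^1$ is implied by $\ell$ and has at most one nonconstant literal. It therefore equals $1$ or $\ell$. So every axiom $C^c$ is either killed or mapped to $C$.

Call node $i$ *useful* if $C_i$ is not killed and is obtained by resolution on a free variable that does not occur in $C_i$. We claim that, for every $\theta$,
$$\mathrm{cost}(G)\le\sum_{i\text{ useful}}2^{|C_i|_\theta|}.\tag{1}$$

To prove (1), go through the unkilled nodes in order and obtain from $G$ a subclause of each $C_i|_\theta$.

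- Suppose node $i$ is not useful. Then it is a weakening, or its pivot is set to a constant, or its pivot occurs in $C_i$. In each case some unkilled premise has its image inside $C_i|_\theta$, and we reuse the clause obtained for that premise.
- Suppose node $i$ is useful, with pivot in block $v$. Then neither premise is killed, and $x_v$ does not occur in $C_i|_\theta$. If the clause obtained for one premise omits $x_v$, reuse it. Otherwise resolve the two clauses on $x_v$.

This yields a plain refutation of $G$ and proves (1).

It remains to show that each node contributes at most $1/3$ to the expectation of the right side of (1). Fix a resolution node with a consistent clause $C$. For each block $v$, let $Q_v$ be the subcube that falsifies the part of $C$ in that block. Define
$$\omega_v=\begin{cases}0&\text{if the chosen edge misses }Q_v,\\ 1&\text{if it lies inside }Q_v,\\ 2&\text{if exactly one of its endpoints is in }Q_v.\end{cases}$$
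Then $\prod_v\omega_v$ is $0$ when $C$ is killed and is $2^{|C|_\theta|}$ otherwise. The following table covers every subcube and shows that $\mathbb E[\omega_v]\le1$.

| Coordinates fixed by $Q_v$ | Edges inside | Edges crossing | $6\,\mathbb E[\omega_v]$ |
|---|---|---|---|
| none | 6 | 0 | 6 |
| any one | 2 | 2 | 6 |
| $u$ and $z^u$ | 0 | 3 | 6 |
| $u$ and $z^{1-u}$ | 1 | 1 | 3 |
| $z^0$ and $z^1$, unequal | 1 | 2 | 5 |
| $z^0$ and $z^1$, equal | 0 | 2 | 4 |
| all three | 0 | at most 2 | at most 4 |

Let the pivot lie in block $v_0$. If the node is useful, then the pivot is free and $\omega_{v_0}=1$. The contribution of the node is therefore at most
$$\mathbf 1[\text{the pivot is free}]\cdot\prod_{v\ne v_0}\omega_v.$$
By independence, this has expectation at most $1/3$. Taking expectations in (1) gives $\mathrm{cost}(G)\le L/3$. ∎

### 5.2 Embedding the Pigeonhole Principle

**Lemma 5.2.** *Let $F=G\circ\mathrm{MUX}$ and $K=2^q$, where $q\ge1$ and $\sum_{j<q}\binom nj4^j\le\mathrm{cost}(G)/2$. If*
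$$\Big(1-\frac1{2K}\Big)\mathrm{size}(F)\le s<\mathrm{size}(F),$$
*then $\mathrm{rPHP}_K$ reduces to $\mathrm{Ref}_s(F)$ in block-depth 5. Each node depends on at most 3 entries.*

*Proof.* Start with the refutation from the upper bound in Theorem 5.1. A minimum-cost refutation of $G$ repeats no clause. Hence clauses of width less than $q$ account for at most half of the triples.

For each clause of width at least $q$, split its triples into *bundles* of $K$, indexed by $[K]$. Given $(\varphi,\psi)$, replace each bundle by $K-1$ slots. Slot $h$ holds a copy of triple $\varphi(h)$. Redirect every pointer to the conclusion of triple $p$ of that bundle to the conclusion of slot $\psi(p)$. Pointers still lead backwards, because triples in a bundle do not depend on one another.

This saves three nodes per bundle, and so at least $3\,\mathrm{cost}(G)/(2K)=\mathrm{size}(F)/(2K)$ nodes in total. Pad the beginning with weakenings of an axiom to reach size $s$. The final triple belongs to no bundle, so the last clause is still $\bot$.

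Computing a node takes at most one query to $\varphi$, to identify its triple, and two queries to $\psi$, for its pointers. A node is valid if its redirected pointers lead to the intended triples. So an invalid node has a premise with index $p$ such that $\varphi(\psi(p))\ne p$. Two more queries find this $p$. ∎

### 5.3 Separation from $\mathsf{rwPHP(PLS)}$

The pigeonhole principle is known to be unprovable in $\mathsf T^1_2(\alpha)+\mathrm{dwPHP}(\mathsf{PV}(\alpha))$ [PT19]. We prove a quantitative version by a counting argument in the style of Atserias and Thapen [AT14]. The same count is used again in Section 5.4.

Consider matchings between the pigeons $[K]$ and the holes $[K-1]$. An instance *extends* a matching if $\psi(p)=h$ and $\varphi(h)=p$ for each of its edges $(p,h)$. A matched pigeon is not a solution of any such instance.

Run a depth-$d$ decision tree $T$ while building a matching, initially empty. When $T$ queries a matched vertex, answer with its partner. When it queries an unmatched vertex, match that vertex to any unmatched vertex on the other side. A completed run is a *branch*. It has at most $d$ edges, and it determines the output of $T$ on every instance extending it.

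A branch is *compatible* with a matching $\rho$ if their union is a matching. If $\rho$ leaves at least $d$ holes unmatched, then a compatible branch exists: answer from $\rho$ when possible, and otherwise use a fresh partner. Let $\nu(T,\rho)$ count the compatible branches.

**Lemma 5.3.** *Let $d<K$ and $0\le m<K$. Choose $\rho$ uniformly among the matchings that leave exactly $m$ holes unmatched. For every depth-$d$ tree $T$,*
$$\mathbb E[\nu(T,\rho)]\le\Big(1+\frac{m(m+1)}{K-d}\Big)^d.$$

*Proof.* Use induction on $d$. A tree with no queries has one branch.

Otherwise, the first edge of a branch is compatible with $\rho$ exactly when it lies in $\rho$ or both of its ends are unmatched. The expected number of compatible first edges is at most $1+m(m+1)/K$ for a pigeon query, and at most $1+m(m+1)/(K-1)$ for a hole query.

Fix a first edge, condition on either way of its being compatible, and delete its ends. What remains of $\rho$ is a uniform matching with parameters $(K-1,m)$ or $(K-1,m-1)$. The remaining tree has depth at most $d-1$. Apply the induction hypothesis, noting that $(K-1)-(d-1)=K-d$. ∎

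**Lemma 5.4.** *If $\mathrm{rPHP}_K$ reduces to $\mathsf{rwPHP(PLS)}$ in block-depth $d\ge1$, then $K\le85d^3$.*

*Proof.* Suppose $K>85d^3$, and put $m=5d+1$. Then $K-d\ge2dm(m+1)$, so the bound in Lemma 5.3 is at most $e^{1/2}<2$. Fix $\rho$ for which the $M$ trees computing $f$ have fewer than $2M\le N$ compatible branches in total. Choose $y\in[N]$ that none of these branches outputs.

We first force a solution of $S_y$ by adding at most $2d$ edges to $\rho$. Let $a$ be least such that some $\rho$-compatible branch for $S_y(a)$ outputs a value $a'<a$. Add that branch, and then a compatible branch for $S_y(a')$. By minimality, the latter outputs a value at least $a'$. If the value is $a'$, then $a$ is a solution; otherwise $a'$ is. If there is no such $a$, any compatible branch for $S_y(L-1)$ makes $L-1$ a solution.

Call the forced solution $a^*$. Add compatible branches for $g_y(a^*)$, for $f$ at that value, and for the decoder at $(y,a^*)$. Finally, match the pigeon output by the decoder if it is still unmatched. In total we have added at most $5d+1=m$ edges, so every step is possible.

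In any instance extending the final matching, $(y,a^*)$ is a solution by the choice of $y$. But the decoder returns a matched pigeon, a contradiction. ∎

**Theorem 5.5.** *There are a constant $\eta>0$ and, for infinitely many $n$, 6-CNFs $F_n$ with $3n$ variables and $O(n)$ clauses such that the following hold.*

1. *$\mathrm{size}(F_n)=2^{\Theta(n)}$.*
2. *If $2^{-\eta n}\le\delta\le1/4$ and $(1-\delta)\,\mathrm{size}(F_n)\le s<\mathrm{size}(F_n)$, then every reduction from $\mathrm{Ref}_s(F_n)$ to $\mathsf{rwPHP(PLS)}$ has block-depth $\Omega(\delta^{-1/3})$.*
3. *For $s=\mathrm{size}(F_n)-1$, the problem $\mathrm{Ref}_s(F_n)$ is $\mathsf{PPADS}$-hard, and every such reduction has block-depth $2^{\Omega(n)}$.*

*Proof.* Let $G_n$ be a Tseitin formula on a 3-regular expander with $n$ edges. Every refutation of $G_n$ has width at least $\gamma n$ for some constant $\gamma>0$ [BW01]. Hence $\mathrm{cost}(G_n)\ge2^{\gamma n}$ for large $n$. Put $F_n=G_n\circ\mathrm{MUX}$. Item 1 follows from Theorem 5.1 and the trivial upper bound $2^{O(n)}$.

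Choose $0<\eta\le\gamma$ so that $\sum_{j\le\eta n}\binom nj4^j\le2^{\gamma n-1}$ for large $n$. Given $\delta$, put $q=\lfloor\log(1/(2\delta))\rfloor$ and $K=2^q$. Then $1\le q\le\eta n$ and $1/(4\delta)<K\le1/(2\delta)$, so Lemma 5.2 applies.

Composing Lemma 5.2 with a reduction of block-depth $d$ reduces $\mathrm{rPHP}_K$ to $\mathsf{rwPHP(PLS)}$ in block-depth $3d+5$. Lemma 5.4 gives $1/(4\delta)<85(3d+5)^3$, which proves item 2.

For item 3, take $\delta=2^{-\eta n}$. Then $\delta\cdot\mathrm{size}(F_n)\ge1$ and $K=2^{\Omega(n)}$. ∎

This disproves Conjecture B. The refuter for the single family $F_n$ is $\mathsf{rwPHP(PLS)}$-complete at size $2^{\varepsilon n}$, by Corollary 4.10, and lies outside the class at size $(1-n^{-\omega(1)})\,\mathrm{size}(F_n)$.

### 5.4 Limits of the Embedding

**Theorem 5.6.** *Let $F$ be any unsatisfiable CNF, and let $s\le(1-\delta)\,\mathrm{size}(F)$ with $0<\delta<1$. If $\mathrm{rPHP}_K$ reduces to $\mathrm{Ref}_s(F)$ in block-depth $d\ge1$, then $K\le31d^3/\delta$.*

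*Proof.* Put $m=4d+1$. We may assume $K>m$. Let $T_i$ be the tree computing node $i$. By Lemma 5.3, some $\rho$ with $m$ unmatched holes satisfies
$$\sum_{i<s}\nu(T_i,\rho)\le s\exp\Big(\frac{dm(m+1)}{K-d}\Big).$$
For each $i$ in increasing order, list the clause output by each $\rho$-compatible branch of $T_i$. We show that this list is a valid refutation of $F$.

Fix such a branch and add it to $\rho$. Add compatible branches for the at most two nodes that it names as premises, and for the decoder at $i$. Then match the decoder's output if necessary. This adds at most $m$ edges.

In any instance extending the resulting matching, node $i$ must be valid, because the decoder's output is not a solution. So the listed clause follows by one rule from axioms or clauses listed for earlier indices. For $i=s-1$, it is $\bot$.

The list therefore has at least $\mathrm{size}(F)$ entries. This gives
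$$\delta\le\ln\frac1{1-\delta}\le\frac{dm(m+1)}{K-d}\le\frac{30d^3}{K-d},$$
and hence $K\le31d^3/\delta$. ∎

Thus no resolution refuter at size $(1-1/\mathrm{poly}(n))\,\mathrm{size}(F)$ is $\mathsf{PPADS}$-hard.
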